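# Optimal size of neuron product states in second quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuron product states (NPS) write a Fermionic wavefunction on $K$ spin-orbitals as a product of single neurons. Li, Zhao and Zhang showed that NPS are universal approximators. Their constructions use $2^K$ neurons for saturating activation functions and, for general ones, a number that diverges as the error goes to zero. We determine how many neurons are needed. For every continuous activation function with an isolated sign change, $2^K/(K-O(1))$ neurons represent every real wavefunction exactly. Error $2^{-L}$ is reached with $(1+o(1))\,2^KL/[K(K+L)]$ neurons as $K$ and $L$ grow at any relative rate. Both counts are optimal, including the leading constant, for a class of activation functions containing $\tanh$ and $\cos$. For this class and fixed fidelity $F$, the worst state needs $\Theta(2^K/K^2)$ neurons, and a random state needs $(1+o(1))\,2^K\log_2[1/(1-F)]/(2K^2)$.

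## I. Introduction

The Fock space of $K$ spin-orbitals has dimension $D=2^K$, so practical many-body methods must compress the wavefunction. Configuration interaction, coupled cluster and tensor network states each have a control parameter, the excitation rank or the bond dimension, which makes them exact at a known finite value. For neural network quantum states, beginning with the restricted Boltzmann machine (RBM) [1], the corresponding parameter is the number of neurons. Universality theorems show that enough neurons exist, but they rarely give the right number.

This work concerns the neuron product states of Refs. [2,3],

$$
\Psi_{\rm NPS}(\vec n)=\prod_{\alpha=1}^{N_h}\phi(b_\alpha+\vec w_\alpha^T\vec n),\qquad \vec n\in\mathcal B^K=\{0,1\}^K, \tag{1}
$$

with real parameters. Li, Zhao and Zhang [3] proved that $2^K$ neurons give arbitrarily good approximations when $\phi$ saturates like $\tanh$. Their main theorem treats general $\phi$, such as the cosine used in Ref. [2]. Its proof matches the Fourier coefficients of the logarithm of the wavefunction by repeating weak neurons, and the number of repetitions grows without bound as the error decreases.

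For a real unit vector $\Psi\in\mathbb R^D$, let $N(\Psi,\epsilon)$ be the least $N_h$ for which

$$
\|\Psi-\lambda\Psi_{\rm NPS}\|_2\le\epsilon \tag{2}
$$

for some parameters and some normalization $\lambda\in\mathbb R$. For $\epsilon<1$, this is equivalent to fidelity $F\ge1-\epsilon^2$. Put $N(K,\epsilon)=\max_\Psi N(\Psi,\epsilon)$. Logarithms are in base two. We show that these numbers are governed by

$$
\Lambda(K,\epsilon)=\frac{2^K L}{K(K+L)},\qquad L=\log\frac1\epsilon . \tag{3}
$$

Equation (3) has a simple reading: a state requires $L$ bits per amplitude, and each weight of a neuron can carry $K+L$ bits. It interpolates between order $2^K/K^2$ at fixed fidelity and $2^K/K$ for exact representation.

We call $\phi$ *crossing* if it is continuous and, for some $x_0$ and $\tau>0$, has opposite strict signs on $(x_0-\tau,x_0)$ and $(x_0,x_0+\tau)$. Every real-analytic function on $\mathbb R$ that takes both signs is crossing, as is the leaky ReLU. Reference [3] assumes this property when it constructs the sign structure. We use it for the amplitudes as well: a neuron placed near its zero has a dominant effect on a chosen set of configurations. We absorb $x_0$ into the biases, so that $x_0=0$.

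Several lines of work are related. For real RBM, the sufficient number of hidden units was reduced from about $2^K$ [4] to $2^{K-1}-1$ [5] and then to $O(2^K\log K/K)$ [6]. For complex RBM, Clark [7] uses one unit per nonzero amplitude. Recent Walsh-spectrum criteria [8] concern structured states with small networks, whereas we treat all states.

Our methods are closest to work on covering subsets of the hypercube exactly by hyperplanes. Aaronson *et al.* [9] used Hamming spheres to obtain covers of size $O(2^K/K)$. Johnston [10] reached $O(2^K/K^2)$, without determining the constant. Lemma 2(a) comes from Ref. [9], and Lemma 2(b) and the product property (F3) below are essentially in Ref. [10]. Sphere partitions and the sharing of equal rows of a table go back to Lupanov [11]. That a hyperplane carries about $K^2$ bits underlies Zuev's count of threshold functions [12].

These covering results specify only where a product of affine functions vanishes. An NPS must also have the right values, although every neuron affects every configuration. The new steps here are to control this background for an arbitrary crossing $\phi$, and to use both the position of each hyperplane and its small displacements with no loss at leading order.

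Section II treats exact representation and introduces the geometric tools. Section III states the results at finite accuracy and proves the lower bound. Section IV concludes, and the Appendix contains the longer upper-bound proofs.

## II. Exact representation by NPS

**Theorem 1.** *Let $\phi$ be crossing.*

1. *For every $K$, $N(K,0)\le 2^K/q$, where $q$ is the largest power of two not exceeding $K$.*
2. *There is an absolute constant $C$ such that $N(K,0)\le 2^K/(K-C)$ for all large $K$.*
3. *If $\phi$ is locally Lipschitz, then $N(\Psi,0)\ge(2^K-1)/(K+1)$ for almost every $\Psi$.*

Call $S\subseteq\mathcal B^k$ a *section* if it is the zero set in $\mathcal B^k$ of an affine function $A_S$. We always scale $A_S$ so that $|A_S|\le\tau/2$ on $\mathcal B^k$. Thus $\phi(A_S)$ vanishes exactly on $S$. A section is *free* if its points are affinely independent. Arbitrary values on a free set can then be interpolated by an affine function. We use three elementary facts.

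- **(F1)** An affinely independent set is free if and only if its affine hull contains no other vertex. Indeed, a generic affine function vanishing on the hull avoids all vertices outside it. In particular, singletons and subsets of free sets are free.
- **(F2)** The $k$ neighbors of a vertex form a free set, because an affine combination of the unit vectors is a vertex only if it is one of them. A set that a coordinate projection maps injectively onto a free set is also free, since the projection determines the coefficients of an affine combination.
- **(F3)** A product $S\times T$ of sections is a section, given by $A_S+\eta A_T$ for small $\eta>0$.

**Lemma 1.** *If $\Omega\subseteq\mathcal B^K$ is partitioned into $M$ free sets, every function $\Psi:\Omega\to\mathbb R$ equals $\lambda\Psi_{\rm NPS}$ on $\Omega$ for some NPS with $M$ neurons.*

*Proof.* For each block $S$ and each $\vec n\in S$, choose an affine function $e_{\vec n}$ equal to 1 at $\vec n$ and to 0 on the rest of $S$. For $t\in\mathbb R^\Omega$, give the neuron of $S$ the argument $A_S+\sum_{\vec n\in S}t_{\vec n}e_{\vec n}$. Then

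$$
\Psi_{\rm NPS}(\vec n)=\phi(t_{\vec n})\,H_{\vec n}(t),
$$

where $H_{\vec n}$ is the product of the other neurons. It is continuous, and $H_{\vec n}(0)\neq0$ because $\vec n$ lies in no other block.

Choose $0<\delta<\tau$ such that no $H_{\vec n}$ vanishes on the box $[-\delta,\delta]^\Omega$. Then $\Psi_{\rm NPS}(\vec n)$ has opposite strict signs on the faces $t_{\vec n}=\pm\delta$. By compactness, so does $\Psi_{\rm NPS}(\vec n)-\Psi(\vec n)/\lambda$ for large $\lambda$. The Poincaré–Miranda theorem [13] says that continuous functions on a box have a common zero if each takes opposite signs on its own pair of opposite faces. This zero gives the representation. ∎

Call a random subset of $\mathcal B^k$ *exchangeable* if its law is invariant under all permutations of the $2^k$ vertices. Let $h$ be the binary entropy.

**Lemma 2.**

*(a) $\mathcal B^k$ has a partition into free sets of size $q$, the largest power of two not exceeding $k$.*

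*(b) For $1\le r\le k/2$, every $U\subseteq\mathcal B^k$ has a partition into at most $|U|/r+2^{h(r/k)k}$ free sets.*

*(c) There are absolute constants $C_0,c_0>0$ such that, for large $k$ and $1\le r\le k-C_0$, an exchangeable $U\subseteq\mathcal B^k$ can be partitioned into free sets of size at most $r$, whose expected number is at most*

$$
(1/r+2^{-c_0k})\,\mathbb E|U|+r. \tag{4}
$$

*The partition depends only on $U$ and an independent random ordering.*

*Proof.* (a) Label $q$ coordinates by the elements of $\mathbb F_2^{\log q}$. Call a vertex a center if the labels of its occupied coordinates sum to zero. Every vertex reaches a center by flipping exactly one choice of labeled coordinate. Hence the sets of $q$ neighbors of the centers in labeled directions partition the cube. They are free by (F1) and (F2).

(b) By the Sauer–Shelah lemma [14], a set with more than $\sum_{i<r}\binom ki$ points projects onto all of $\mathcal B^r$ on some $r$ coordinates. The $r$ unit vectors then have preimages in it, which form a free set by (F2). Remove such sets as long as possible. At most $2^{h(r/k)k}$ points remain, and we make them singletons.

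(c) We use the following result of Kahn, Komlós and Szemerédi [15], which extends a theorem of Odlyzko [16]. For an absolute constant $C_0$ and $r\le k-C_0$, take independent uniform vectors $v_1,\dots,v_r\in\{\pm1\}^k$. Except with probability exponentially small in $k$, they are linearly independent and their span meets $\{\pm1\}^k$ only in $\pm v_1,\dots,\pm v_r$.

In that event $-v_i$ is not in the affine hull, so the vectors form a free set. A uniform $r$-subset of the cube is therefore free with probability at least $1-2^{-c_0k}$.

Order $U$ at random and cut it into consecutive groups of $r$ points. Given $|U|$, each full group is a uniform $r$-subset. Breaking the non-free groups and the last incomplete group into singletons gives Eq. (4). ∎

*Proof of Theorem 1.* Part 1 follows from Lemmas 1 and 2(a). Part 2 follows from Lemmas 1 and 2(c), with $U=\mathcal B^K$ and $r=\lfloor K-C_0\rfloor$. For part 3, the cone of vectors $\lambda\Psi_{\rm NPS}$ is a locally Lipschitz image of $\mathbb R^{N_h(K+1)+1}$. It has measure zero if $N_h(K+1)+1<D$. ∎

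*Remarks.*

(i) For $\phi(x)=x$, the scale of each neuron can be absorbed in $\lambda$, so the lower bound becomes $(D-1)/K$. Part 1 is then exactly optimal whenever $K\ge2$ is a power of two.

(ii) Let $\Omega$ be a symmetry sector with $|\Omega|\ge2^{\gamma K}$ for fixed $\gamma>0$, for example a sector of fixed filling and spin projection. Lemmas 1 and 2(b), with $r$ a small multiple of $K$, represent every state on $\Omega$ with $O(|\Omega|/K)$ neurons. This order is optimal for locally Lipschitz $\phi$, by the dimension count above.

(iii) Take complex parameters and $\phi(x)=1+e^x$, with $x_0=i\pi$. The map $t\mapsto\Psi_{\rm NPS}$ in Lemma 1 is holomorphic, vanishes at $t=0$, and has an invertible diagonal Jacobian there. By the inverse function theorem, a complex RBM with at most $2^K/(K-C)$ hidden units represents *every* complex state exactly, zeros included. The dimension theorem of Ref. [17] gives a comparable count for generic states only.

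(iv) The crossing condition cannot be replaced by the two conditions in Theorem 4 of Ref. [3] if all piecewise-defined functions are admitted. Let $\phi$ be continuous and piecewise linear, negative on $(-1.1,-1)$, positive on $(1,1.1)$, and zero elsewhere. On a square face of the cube, the arguments of a neuron satisfy $x_{00}+x_{11}=x_{01}+x_{10}$. If all four outputs are nonzero, their signs must obey the same relation, so their product is positive. The four NPS amplitudes on any square therefore have a nonnegative product, and universality fails for $K\ge2$.

## III. NPS at finite accuracy

**Theorem 2.** *Let $\phi$ be crossing. For all large $K$ and all $0<\epsilon\le1/2$,*

$$
N(K,\epsilon)\le\Big(1+\frac{C}{\sqrt{\min(K,L)}}\Big)\Lambda(K,\epsilon),
$$

*where $C$ and the threshold on $K$ are absolute constants.*

We say that $\phi$ has *rational type* if it is a quotient of two polynomials in $x$, or in $e^x$, or in $(\cos x,\sin x)$, with a denominator that never vanishes on $\mathbb R$. Both $\tanh$ and $\cos$ qualify. A *random* state is uniformly distributed on the unit sphere of $\mathbb R^D$.

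**Theorem 3.** *Let $\phi$ be crossing and of rational type, and fix $\epsilon_0<1$. There is $C=C(\phi,\epsilon_0)$ such that, for all large $K$ and all $0<\epsilon\le\epsilon_0$, a random state satisfies*

$$
N(\Psi,\epsilon)\ge\Big(1-\frac{C\log K}{K}\Big)\Lambda(K,\epsilon)
$$

*with probability at least $1-2^{-DL/K}$.*

For these activation functions, $N(K,\epsilon)=\Theta(\Lambda)$ uniformly in $\epsilon\le1/2$. Moreover, $N(K,\epsilon)/\Lambda\to1$ whenever $K\to\infty$ and $\epsilon\to0$, however slowly or quickly. For random states, the constant is also sharp at fixed fidelity.

**Theorem 4.** *Let $\phi$ be crossing and fix $0<\epsilon<1$. A random state satisfies*

$$
\mathbb E\,N(\Psi,\epsilon)\le(1+o(1))\,2^KL/K^2 .
$$

*If $\phi$ also has rational type, then $K^2N(\Psi,\epsilon)/(2^KL)\to1$ in probability.*

Theorems 2 and 4 are proved in the Appendix. Theorem 3 rests on Warren's bound, in the form given in Ref. [18].

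**Lemma 3 (Warren).** *If $M\ge\nu$, then $M$ real polynomials of degree at most $d$ in $\nu$ variables take at most $(8edM/\nu)^\nu$ sign vectors in $\{-,0,+\}^M$.*

*Proof of Theorem 3.* Put $N_h=\lfloor(1-C\log K/K)\Lambda\rfloor$ and $\nu=N_h(K+1)+1$. For large $C$ we have $\nu\le D$. Smaller networks can be padded with constant neurons.

According to the type of $\phi$, replace each weight or bias $w$ by the variable $w$, $e^w$ or $\tan(w/2)$. In the last case, avoiding odd multiples of $\pi$ changes the error arbitrarily little. Each amplitude of $v=\lambda\Psi_{\rm NPS}$ becomes a quotient $p_{\vec n}/q_{\vec n}$ of polynomials of degree $O(\nu)$ in $\nu$ variables. Multiplying both by $q_{\vec n}$, we may assume $q_{\vec n}>0$.

Let $\delta=\epsilon/K$, and take the thresholds

$$
\mathcal T=\{0\}\cup\{\pm\delta D^{-1/2}(1+\delta)^i:0\le i\le I\},
$$

where $I$ is the first index at which they reach 2. Then $|\mathcal T|=O(K(K+L)/\epsilon)$. By Lemma 3, the polynomials $p_{\vec n}-\theta q_{\vec n}$, with $\theta\in\mathcal T$, have at most

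$$
\big(O(D|\mathcal T|)\big)^\nu=2^{\nu(K+L)(1+O(\log K/K))} \tag{5}
$$

sign vectors.

For each sign vector realized by some $v$ with $\|v\|_2\le2$, fix one such representative $v'$. Any other such $v$ satisfies $|v(\vec n)-v'(\vec n)|\le\delta(|v'(\vec n)|+D^{-1/2})$, and hence $\|v-v'\|_2\le3\delta$. Every state with $N(\Psi,\epsilon)\le N_h$ is within $\epsilon+\delta<1$ of some $v$, which then has norm at most 2. It is therefore within $\epsilon'=\epsilon+4\delta<1$ of a representative.

A ball of radius $\epsilon'$ meets the unit sphere inside a cap of angular radius $\arcsin\epsilon'$. This cap has less area than a hemisphere of radius $\epsilon'$, so its probability is at most $(\epsilon')^{D-1}$. The logarithm of the probability that $N(\Psi,\epsilon)\le N_h$ is thus at most

$$
\nu(K+L)\big(1+O(\log K/K)\big)-(D-1)(L-6/K).
$$

Here $\nu(K+L)\le(1-C\log K/K)(1+1/K)DL+K+L$, and $L\ge\log(1/\epsilon_0)$. For large $C$, the expression is at most $-DL/K$. ∎

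*Remarks.* Analyticity alone does not imply a lower bound at positive error. Take $\phi(x)=\sin(e^x)$ and algebraically independent numbers $e^{w_k}$. The $D$ numbers $e^{\vec w^T\vec n}$ are then linearly independent over $\mathbb Q$. By Kronecker's theorem, a single neuron approximates every state as its bias varies.

## IV. Conclusion

The universality of NPS can be made both exact and quantitative. Every crossing activation function attains the count (3) at leading order as $K,L\to\infty$, and no crossing function of rational type does better. In particular, $\tanh$ and $\cos$ have the same asymptotic worst-case power.

Two questions remain open. At fixed fidelity we have found the leading constant for random states, but only the order of magnitude for the worst state. We have also treated symmetry sectors only for exact representation. Finally, the constructions use weights on widely separated scales, and they do not address whether variational optimization can find such weights.

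## Appendix: Proofs of Theorems 2 and 4

### A. Representation of slabs

For $f:\mathcal B^K\to\mathbb R$, let $\operatorname{cost}(f)$ be the least $M$ such that $f$ is a limit of functions $\lambda\Psi_{\rm NPS}$ with $M$ neurons. Three properties will be used:

- $\operatorname{cost}(fg)\le\operatorname{cost}(f)+\operatorname{cost}(g)$.
- A function of only $k$ coordinates has an exact representation with $2^k$ neurons, by Lemma 1 with singletons.
- If $\|\Psi-f\|_2<\epsilon$, then $N(\Psi,\epsilon)\le\operatorname{cost}(f)$.

Split the coordinates as $\vec n=(u,y)\in\mathcal B^k\times\mathcal B^m$. We call $u$ a row and $y$ a column. Let $Y\subseteq\mathcal B^m$ be free and divided into disjoint parts $Y_0,Y_1$, either of which may be empty.

A *slab* on $(Y_0,Y_1)$ is a nowhere-zero function $f$ with

$$
f(u,y)=1\quad(y\notin Y),\qquad f(u,y)=g(u)\quad(y\in Y_0),
$$

for some function $g$. The *color* of row $u$ is the vector $(f(u,y))_{y\in Y_1}$. A partition of the rows is *admissible* if each block is a section on which the color is constant. When $Y_0\ne\varnothing$, the blocks must also be free.

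**Lemma 4.** *If slabs $f_1,f_2,\dots$ for the same split have admissible partitions with $M_1,M_2,\dots$ blocks, then*

$$
\operatorname{cost}\Big(\prod_i f_i\Big)\le\sum_iM_i+2^k+2^m .
$$

*Proof.* By the intermediate value theorem, for small $s$ we can choose $\xi(s)$ with $\phi(\xi(s))=s$ and $\xi(s)\to0$ as $s\to0$. Consider one slab $f$. To each block $S$ assign one neuron, with argument

$$
A_S(u)+\eta A_Y(y)+v_S(y)+a_S(u).
$$

The affine function $v_S$ vanishes on $Y_0$ and equals $\xi(\delta f(u,y))$ at $y\in Y_1$, where $u$ is any row of $S$. The affine function $a_S$ equals $\xi(\delta'g(u))$ at $u\in S$. We take $a_S=0$ if $Y_0$ is empty. Using fixed linear interpolation maps, we have $v_S\to0$ as $\delta\to0$ and $a_S\to0$ as $\delta'\to0$.

Choose the positive numbers $\eta$, then $\delta$, then $\delta'$ sufficiently small. Up to an arbitrarily small relative error, the neuron takes the nonzero values

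$$
\begin{cases}
\phi(A_S(u)), & u\notin S,\\
\phi(\eta A_Y(y)), & u\in S,\ y\notin Y,\\
\delta f(u,y), & u\in S,\ y\in Y_1,\\
\delta' f(u,y), & u\in S,\ y\in Y_0 .
\end{cases}
$$

Every row belongs to exactly one block. The product of the neurons is therefore $G(u)H(y)f(u,y)$, up to an arbitrarily small relative error. Here $G(u)=\prod_{S\not\ni u}\phi(A_S(u))$, while $H(y)$ is $\phi(\eta A_Y(y))$, $\delta$ or $\delta'$ according to the type of column.

Multiply these constructions over all slabs. The accumulated background is still a nowhere-zero function of $u$ times a nowhere-zero function of $y$. Its reciprocal has an exact representation with $2^k+2^m$ neurons. ∎

### B. Introduction of a quantized wavefunction

We now prove Theorem 2. All implied constants in Sections B–D are absolute, and $K$ is large.

Put $m_1=\lfloor K/16\rfloor$ and $k_1=K-m_1$. By Lemma 2(a), partition $\mathcal B^{m_1}$ into free sets $Z$ of a common size $q_1\in(m_1/2,m_1]$. Call the sets $\{u\}\times Z$, with $u\in\mathcal B^{k_1}$, *cells*.

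Define $\rho(\vec n)>0$ by letting $\rho(\vec n)^2$ be $1/D$ plus the mean of $\Psi^2$ over the cell of $\vec n$. With $a=\Psi/\rho$, we have

$$
\|\rho\|_2^2=2,\qquad \sum_{\vec n\in\text{cell}}a(\vec n)^2\le q_1 .
$$

Let $\Delta=\epsilon/4$. At each configuration, let $s=\pm1$ be the sign of $a$, with $s=1$ if $a=0$, and set

$$
a_+=\max(|a|,\Delta),\qquad j=\max(0,\lceil\log a_+\rceil),\qquad z=\Big\lfloor\frac{j-\log a_+}{\Delta}\Big\rfloor .
$$

If $j\ge1$, then $a^2>4^{j-1}\ge j$. Consequently

$$
\sum_{\vec n\in\text{cell}}j(\vec n)\le q_1. \tag{6}
$$

Also $0\le j-\log a_+\le L+2$, so

$$
0\le z<2^\ell,\qquad \ell=\lceil L+\log(L+2)\rceil+3=L\big(1+O(L^{-1/2})\big).
$$

The quantized wavefunction is $f=\rho\,s\,2^{\,j-\Delta z}$. Its ratio to $\rho sa_+$ lies in $[1,2^\Delta]\subseteq[1,1+\Delta]$. Since $\|\Psi-\rho sa_+\|_2\le\sqrt2\Delta$,

$$
\|\Psi-f\|_2\le\sqrt2\Delta+\Delta(1+\sqrt2\Delta)<\epsilon .
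$$

It remains to bound $\operatorname{cost}(f)$.

The digits of $z$ may be highly structured, which would prevent the use of Lemma 2(c). We randomize them with an additive mask, as in a one-time pad. Put $\sigma=\lceil3\log K\rceil$. Let $R(\vec n)\in\{0,\dots,2^\ell-1\}$ be a function that does not depend on a certain set of $\sigma$ coordinates. It will be chosen in Section D. Write

$$
z+R=z'+2^\ell\kappa,\qquad 0\le z'<2^\ell,\quad\kappa\in\{0,1\}.
$$

Then

$$
f=2^{\Delta R}\cdot\rho\cdot\big(s\,2^{\,j-\Delta2^\ell\kappa}\big)\cdot2^{-\Delta z'}. \tag{7}
$$

The first factor costs at most $2^{K-\sigma}\le D/K^3$.

### C. Cost of the two middle factors

We show that the two middle factors in Eq. (7) cost $O(D/K^2)$ for every choice of $R$. Use the split $K=k_1+m_1$.

The function $\rho$ is a product of slabs, one for each $Z$, with $Y_0=Z$ and $Y_1=\varnothing$. Each of these slabs has a single color.

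The next factor is a product of slabs with $Y_0=\varnothing$ and $Y_1=Z$. A color is determined by the values of $s$, $\kappa$ and $j$ on one cell. By Eq. (6), the number of colors is at most

$$
2^{q_1}\,2^{q_1}\binom{2q_1}{q_1}\le16^{q_1}\le2^{K/4}.
$$

Apply Lemma 2(b) to each color class with $r=\lfloor k_1/8\rfloor$. We have $h(1/8)<0.55$ and $K/4<0.27k_1$. Each slab therefore has an admissible partition with at most

$$
2^{k_1}/r+2^{0.82k_1}=O(2^{k_1}/K)
$$

blocks. There are $2\cdot2^{m_1}/q_1=O(2^{m_1}/K)$ slabs, so Lemma 4 gives the claimed cost.

### D. Cost of the last factor

Put

$$
\mu=\min(\ell,K),\qquad m=\lceil K/\sqrt\mu\,\rceil,\qquad k=K-m,
$$

$$
k'=k-\sigma,\qquad \beta=k'-\sigma,\qquad r=\lfloor k'-C_0\rfloor .
$$

Since $\ell\ge6$, we have $\sqrt K\le m\le K/2$. Both $\beta$ and $r$ are at least $K/3$ and equal $K(1-O(\mu^{-1/2}))$.

Use the split $K=k+m$, and write each row as $u=(u',u'')\in\mathcal B^{k'}\times\mathcal B^\sigma$. Let $R$ depend only on $(u',y)$, with independent uniform values. The function $z$ was fixed before $R$. Hence, for each fixed $u''$, the binary digits $z'_i(u',u'',y)$ are independent fair bits.

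*Allocation of digits.* Partition $\mathcal B^m$ into free sets $Z$ of size $q>m/2$. In each $Z$, select

$$
d=\lceil q\ell/(\beta+\ell)\rceil\le q
$$

columns as *pivots*, and let $Y_1$ be the remaining columns. There are $(q-d)\ell\le d\beta$ digit positions $(y,i)$ with $y\in Y_1$ and $0\le i<\ell$. Divide them into sets $J(y_0)$ of size at most $\beta$, one for each pivot $y_0$.

For each pivot, define a slab on $(\{y_0\},Y_1)$ by the values

$$
2^{-\Delta z'(u,y_0)}\ \text{ at }y_0,\qquad
2^{-\Delta\sum_{i:(y,i)\in J(y_0)}2^iz'_i(u,y)}\ \text{ at }y\in Y_1 .
$$

Thus each slab supplies one whole column and up to $\beta$ further digits per row. The product of all the slabs is $2^{-\Delta z'}$.

We have $2/m\le2\sqrt\mu/K$ and $\ell/(K+\ell)\ge\mu/(2K)$. The number of slabs is therefore

$$
\frac{2^md}{q}\le2^m\Big(\frac{\ell}{\beta+\ell}+\frac2m\Big)\le\big(1+O(\mu^{-1/2})\big)\frac{2^m\ell}{K+\ell}. \tag{8}
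$$

*Partition of rows.* Fix a slab and a value of $u''$. The color of a row is determined by its digits in $J(y_0)$. For each of the at most $2^\beta$ digit patterns, the set of $u'$ having that pattern is exchangeable. Apply Lemma 2(c) to these sets. The resulting blocks remain free in $\mathcal B^k$ by (F2).

Summing over patterns and over $u''$ gives an admissible partition whose expected size is at most

$$
2^k\big(1/r+2^{-c_0k'}+r2^{-\sigma}\big)\le\big(1+O(\mu^{-1/2})\big)\frac{2^k}{K}. \tag{9}
$$

Some choice of $R$ and of the orderings makes the total number of blocks no larger than its expectation. Also $2^k+2^m=O(D/K^3)$. Lemma 4 and Eqs. (8) and (9) give, for this choice,

$$
\operatorname{cost}(2^{-\Delta z'})\le\big(1+O(\mu^{-1/2})\big)\frac{D\ell}{K(K+\ell)} .
$$

Finally,

$$
\frac{\ell}{K+\ell}\le\frac{\ell}{L}\cdot\frac{L}{K+L},\qquad \mu\ge\min(K,L),\qquad \frac D{K^2}\le\frac{2\Lambda}{\min(K,L)} .
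$$

Adding the costs of the four factors in Eq. (7) proves Theorem 2. ∎

### E. Random wavefunctions at fixed fidelity

We now prove Theorem 4, with $\epsilon$ fixed. A random state needs no mask, because its law is already invariant under permutations of configurations.

Let $m$ be the power of two in $[K^{2/3},2K^{2/3})$, and put $k=K-m$. Partition $\mathcal B^m$ into free sets $Z$ of size $m$, and again call the sets $\{u\}\times Z$ cells.

*Quantization.* Rogers [19] proved that, for $1/m<\epsilon'<1$, the unit ball in $\mathbb R^m$ can be covered by $O(m^{5/2})(\epsilon')^{-m}$ balls of radius $\epsilon'$. Take $\epsilon'=\epsilon/(1+3/K)$. Rescale this covering by each of the $O(K^2)$ radii

$$
K^{-1}D^{-1/2}(1+1/K)^i,\qquad i=0,1,\dots,
$$

up to the first radius exceeding 1. The centers form a codebook with at most $2^\beta$ words, where now $\beta=mL+O(\log K)$ is an integer.

On each cell, take the smallest radius that is at least the norm of $\Psi$ there. Replace $\Psi$ on the cell by a nearest center at that scale, using a fixed rule for ties. The squares of the chosen radii sum to at most $K^{-2}+(1+1/K)^2$. The resulting function $f$ thus satisfies

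$$
\|\Psi-f\|_2\le\epsilon'(1+2/K)<\epsilon .
$$

A small fixed perturbation of the codewords makes all their entries nonzero and keeps the error below $\epsilon$. Then $f$ is a product of $2^m/m$ slabs with $Y_0=\varnothing$ and $Y_1=Z$. In each slab, the coloring of the rows has a permutation-invariant law.

*Partition of rows.* Fix a slab. With $\sigma=\lceil3\log K\rceil$ as before, put

$$
p=\beta+\sigma,\qquad k'=k-p,\qquad r_1=\lfloor k'/p\rfloor=(1+o(1))\frac K{mL}.
$$

Write $u=(u',u'')\in\mathcal B^{k'}\times\mathcal B^p$. We apply Lemma 2(c) twice.

First, for each $u'$, partition every color class in $\mathcal B^p$ into free sets $T$ of size at most $r_1$, using independent orderings. This is allowed because $r_1$ has order $K^{1/3}$ and $p$ has order $K^{2/3}$. The expected number of blocks for each $u'$ is at most

$$
2^p(1/r_1+2^{-c_0p})+2^\beta r_1=(1+o(1))\,2^p/r_1 .
$$

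Second, for a set $T$ and a color $\chi$, let $U(T,\chi)$ consist of those $u'$ for which $T$ is a block of color $\chi$. Each $U(T,\chi)$ is exchangeable in $\mathcal B^{k'}$. Their expected sizes sum to at most $(1+o(1))2^k/r_1$. The number of possible pairs $(T,\chi)$ is at most $2^{pr_1+\beta}\le2^{k-\sigma}$.

Partition each $U(T,\chi)$ into free sets $S$, with $r=\lfloor k'-C_0\rfloor$. By (F3), the products $S\times T$ are sections. They have constant color and partition the rows. They are admissible because $Y_0$ is empty, and their expected number is at most

$$
(1+o(1))\frac{2^k}{r\,r_1}+r2^{k-\sigma}=(1+o(1))\frac{2^kmL}{K^2}.
$$

Summing over the $2^m/m$ slabs and applying Lemma 4 gives $\mathbb E\,N(\Psi,\epsilon)\le(1+o(1))DL/K^2$.

For $\phi$ of rational type, put $X=K^2N(\Psi,\epsilon)/(DL)\ge0$. Theorem 3 gives $\mathbb E(1-X)_+\to0$. Together with $\mathbb EX\le1+o(1)$, this implies $\mathbb E|X-1|\to0$, which proves Theorem 4. ∎
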